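\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{{\cal C}}
\newcommand{\EE}{{\cal E}}
\newcommand{\MM}{{\cal M}}
\newcommand{\RR}{{\cal R}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\fch}{{\mathbf{1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the equivalence of renormalized and
probabilistic solutions of elliptic equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Klimsiak and Rozkosz that
renormalized and probabilistic solutions coincide for semilinear
elliptic equations with bounded smooth measure data. The hypotheses
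are those of the original theorem, so the underlying Dirichlet form
may be nonlocal and non-symmetric. The proof uses neither stochastic
calculus nor solutions in the sense of duality. Its main step is a
total variation estimate for truncations, which follows from the
Markov property of the form by the choice of one test function.
\end{abstract}

\section{Introduction}

The purpose of this note is to prove in a simple way that two notions
of solution, one analytic and one probabilistic, agree for the equation
\begin{equation}
\label{eq1.1} -Lu=f(x,u)+\mu.
\end{equation}
Here $L$ is the generator of a transient regular Dirichlet form
$(\EE,D(\EE))$ on $L^2(E;m)$ satisfying the strong sector condition,
$f$ is a measurable function on $E\times\BR$, and $\mu$ is a finite
signed measure vanishing on sets of zero capacity.

For local operators, equations with measure data are usually treated
by means of duality solutions \cite{Stam}, entropy solutions
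\cite{BBGGPV} or renormalized solutions \cite{DMOP}. For general
Dirichlet forms, Klimsiak and Rozkosz \cite{KR:JFA,KR:CM} defined
probabilistic solutions by the Feynman-Kac formula
\begin{equation}
\label{eq1.2} u(x)=E_x\Big(\int_0^\zeta f(X_t,u(X_t))\,dt
+\int_0^\zeta dA^\mu_t\Big)
\end{equation}
(the notation is explained in Section \ref{sec2}). In \cite{KR} they
carried one of the definitions of \cite{DMOP} over to this setting.
It requires that the truncations $T_ku=((-k)\vee u)\wedge k$ have
finite energy and satisfy
\begin{equation}
\label{eq1.3} -L(T_ku)=f(x,u)+\mu+\nu_k
\end{equation}
in the weak sense, with smooth measures $\nu_k$ tending to zero in
total variation. Their main theorem \cite[Theorem 3.5]{KR} states that
the two definitions are equivalent when $f(\cdot,u)$ is integrable.

In \cite{KR} the measures $\nu_k$ are built from the paths of the
process. One shows that $u(X)$ solves a backward stochastic equation,
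applies the Meyer-It\^o formula, and proves that the resulting
increasing processes have compensators which are continuous additive
functionals. Their Revuz measures are estimated by a comparison lemma
from \cite{KR:JFA}. A regularity theorem from \cite{KR:CM} and an
argument involving the dual process then lead to (\ref{eq1.3}). The
converse rests on the theory of duality solutions and on a
construction of bounded copotentials. The later papers
\cite{KR:MM,K:S} admit nonsmooth measures when the form is symmetric
and has a Green function, and they obtain $\nu_k$ by stochastic
calculus as well.

Our proof starts from the observation that $\nu_k$ only has to be
estimated. If $u$ has finite energy and $-Lu=\lambda$, then testing
the equation with
\[
v+T_1\big(j(u-T_ku)-v\big),\qquad |v|\le1,
\]
and letting $j\to\infty$ gives
\begin{equation}
\label{eq1.4} \Big|\EE(T_ku,v)-\int_Ev\,d\lambda\Big|
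\le2|\lambda|(\{|u|>k\}).
\end{equation}
This inequality, with $\{|u|\ge k\}$ on the right, survives the
approximation of a bounded smooth measure by measures of finite
energy. The Riesz representation theorem then provides $\nu_k$
together with the bound on its norm. For the converse we subtract two
equations of the form (\ref{eq1.3}) and test with a truncation of the
difference. Apart from the formal properties of the Revuz
correspondence, the only probabilistic fact needed is the standard
formula for the potential of a measure of finite energy. No result of
\cite{KR:JFA,KR,KR:CM} is used.

Several ingredients have earlier sources. Estimate (\ref{eq1.4}) is
of Kato type. For such inequalities with measures see \cite{BP} in
the case of the Laplacian, and \cite[Section 6]{K:CV}, where the
Meyer-It\^o formula is used, in the case of Dirichlet operators. Our
test function is a two-sided variant of the cut-offs $v\wedge jw$
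familiar from the classical theory of supersolutions. The plan of
bounding the remainder for approximate solutions and passing to the
limit was followed for local parabolic operators in \cite{PPP}. The
approximation of the measure and the energy bound for $T_ku$ follow
\cite{KR:JFA,KR:CM}, and testing with a truncated difference is the
usual way to prove uniqueness (see \cite{BBGGPV,PPP}). Lemma
\ref{lem3.4} is essentially known (see \cite{BB} for Sobolev spaces
and \cite{F} for symmetric forms), and we include its proof. What we
contribute is the direct derivation of (\ref{eq1.4}) for general
Dirichlet forms and the resulting proof of the theorem.

The note concerns the elliptic equation (\ref{eq1.1}). The parabolic
counterpart, which is a separate theorem in \cite[Section 4]{KR}, is
not treated.

\section{Preliminaries}
\label{sec2}

Throughout, $m$ is a positive Radon measure of full support on a
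locally compact separable metric space $E$, and $(\cdot,\cdot)$ is the
inner product of $L^2(E;m)$. We write
$\langle\mu,v\rangle=\int_Ev\,d\mu$ and $\|\mu\|_{TV}=|\mu|(E)$. This
section lists the facts about Dirichlet forms that we take from the
literature and derives two routine consequences.

\subsection{Dirichlet forms}

Let $(\EE,D(\EE))$ be a regular, not necessarily symmetric, Dirichlet
form on $L^2(E;m)$ in the sense of \cite{MR}. Its resolvent $G_\beta$
and the adjoint $\hat G_\beta$ are such that $\beta G_\beta$ and
$\beta\hat G_\beta$ are sub-Markov. By \cite[Theorem I.2.13]{MR}, for
$u,v\in D(\EE)$,
\begin{equation}
\label{eq2.1} \EE(u,v)=\lim_{\beta\to\infty}\beta(u-\beta G_\beta u,v)
=\lim_{\beta\to\infty}\beta(u,v-\beta\hat G_\beta v).
\end{equation}
Put $\EE_\alpha=\EE+\alpha(\cdot,\cdot)$. As in
\cite[Theorem 3.5]{KR}, the form is supposed to be transient and to
satisfy the strong sector condition. The latter means that for some
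$K\ge1$,
\begin{equation}
\label{eq2.2} |\EE_\alpha(u,v)|\le
K\EE_\alpha(u,u)^{1/2}\EE_\alpha(v,v)^{1/2},\quad u,v\in D(\EE),
\end{equation}
when $\alpha=0$. By the Cauchy-Schwarz inequality, (\ref{eq2.2}) then
holds for all $\alpha\ge0$. Transience ensures that the extended
Dirichlet space $D_e(\EE)$, normed by $\|u\|_e=\EE(u,u)^{1/2}$, is a
Hilbert space \cite[Theorem 1.3.9]{O}. By (\ref{eq2.2}), $\EE$ extends
to a continuous bilinear form on it.

The space $D_e(\EE)$, the exceptional sets and quasi-continuity depend
only on the symmetric part of $\EE$, which is a transient regular
symmetric Dirichlet form. Hence the results of \cite{FOT} apply to
them. As usual, q.e.\ means outside an exceptional set. Let $C_c(E)$
be the space of continuous functions with compact support, and let
$\CC=D(\EE)\cap C_c(E)$.
\begin{enumerate}
\item[(D1)] $\CC$ is dense in $D_e(\EE)$ and uniformly dense in
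$C_c(E)$. The maps $u\mapsto|u|$ and $u\mapsto T_ku$ preserve $D(\EE)$
and $D_e(\EE)$ and do not increase $\|\cdot\|_e$
\cite[Sections 1.1, 1.5]{FOT}.
\item[(D2)] Every element of $D_e(\EE)$ has a quasi-continuous
$m$-version, which is unique q.e. If $u_n\to u$ in $D_e(\EE)$, then
these versions converge q.e.\ along a subsequence \cite[Theorem 2.1.7
and the $0$-order version of Theorem 2.1.4]{FOT}.
\item[(D3)] If $N$ is compact and $U\supset N$ is open, then
$\fch_N\le\phi\le\fch_U$ for some $\phi\in\CC$. If $N$ is also
exceptional, then there are $e_n\in\CC$ with $e_n\ge1$ on $N$ and
$\|e_n\|_e\to0$ \cite[Section 1.4 and Lemma 2.2.7]{FOT}.
\end{enumerate}
From now on, elements of $D_e(\EE)$ are always represented by their
quasi-continuous versions.

\begin{lemma}
\label{lem2.1} If $\{u_n\}$ is bounded in $D_e(\EE)$ and $u_n\to u$
q.e., then $u$ is quasi-continuous, $u\in D_e(\EE)$ and $u_n\to u$
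weakly in $D_e(\EE)$.
\end{lemma}
\begin{proof}
Every subsequence has a weakly convergent subsequence. Let $w$ be its
limit. By the Banach-Saks theorem, the Ces\`aro means of a further
subsequence converge to $w$ in norm. They also converge to $u$ q.e.,
so $u=w$ q.e.\ by (D2).
\end{proof}

\begin{lemma}
\label{lem2.2} For $y\in D(\EE)$, $k>0$ and $\alpha\ge0$,
\begin{align}
\label{eq2.3} \EE_\alpha(T_ky,y-T_ky)&\ge0,\\
\label{eq2.4} \EE_\alpha(y,T_ky)&\ge\EE_\alpha(T_ky,T_ky).
\end{align}
If $\alpha=0$, then {\rm(\ref{eq2.4})} holds for all $y\in D_e(\EE)$.
\end{lemma}
\begin{proof}
Put $p=T_ky$ and $q=y-p$. Then $p=k$ on $\{q>0\}$ and $p=-k$ on
$\{q<0\}$, so $(p-h,q)\ge0$ for every $h\in L^2(E;m)$ with $|h|\le k$.
Taking $h=0$, $h=\beta G_\beta p$ and $h=\beta\hat G_\beta p$, we see
from (\ref{eq2.1}) that $(p,q)$, $\EE(p,q)$ and $\EE(q,p)$ are
nonnegative. This gives (\ref{eq2.3}) and (\ref{eq2.4}). For
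$y\in D_e(\EE)$ choose $y_n\in\CC$ converging to $y$ in norm and q.e.
By Lemma \ref{lem2.1}, $T_ky_n\to T_ky$ weakly, so
$\|T_ky\|_e^2\le\lim_n\EE(y_n,T_ky_n)=\EE(y,T_ky)$.
\end{proof}

\subsection{Markov processes and additive functionals}

Let $\BM=(X,P_x)$ be the Hunt process properly associated with $\EE$,
and let $\zeta$ be its life time. The Revuz correspondence
\cite[Theorem VI.2.4]{MR} assigns to each positive smooth measure
$\mu$ a positive continuous additive functional $A^\mu$ of $\BM$. It
is additive in $\mu$, and $A^m_t=t\wedge\zeta$. Moreover,
$dA^{g\cdot\mu}_t=g(X_t)\,dA^\mu_t$ if $g\ge0$ and $g\cdot\mu$ is
smooth. We put
\[
R_\alpha\mu(x)=E_x\int_0^\zeta e^{-\alpha t}\,dA^\mu_t,\quad
\alpha\ge0,\qquad R\mu=R_0\mu.
\]
For signed measures, $A^\mu=A^{\mu^+}-A^{\mu^-}$, and
$R_\alpha\mu=R_\alpha\mu^+-R_\alpha\mu^-$ wherever both terms are
finite. The class $\RR(E)$ consists of those $\mu$ for which $|\mu|$
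is smooth and $R|\mu|$ is finite $m$-a.e.

We write $\MM_{0,b}(E)$ for the space of bounded smooth signed
measures. A finite signed Borel measure $\mu$ belongs to it exactly
when $|\mu|$ vanishes on exceptional Borel sets. In particular, it
contains $g\cdot m$ for all $g\in L^1(E;m)$. A positive smooth measure
$\mu$ has finite energy, written $\mu\in S_0(E)$, if
$\langle\mu,|v|\rangle\le c\,\EE_1(v,v)^{1/2}$ for some $c$ and all
$v\in D(\EE)$. This notion too depends only on the symmetric part of
$\EE$.
\begin{enumerate}
\item[(D4)] For every positive smooth $\mu$ there are closed sets
$F_1\subset F_2\subset\dots$ such that
$\mu(E\setminus\bigcup_nF_n)=0$ and $\fch_{F_n}\cdot\mu\in S_0(E)$ for
all $n$ \cite[Theorem 2.2.4]{FOT}.
\item[(D5)] If $\mu\in S_0(E)$ and $\alpha>0$, then $R_\alpha\mu$ is a
quasi-continuous element of $D(\EE)$, and
$\EE_\alpha(R_\alpha\mu,v)=\langle\mu,v\rangle$ for $v\in D(\EE)$
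(\cite[Proposition A.7, Theorem A.8]{MMS}; for symmetric forms see
\cite[Section 5.1]{FOT}).
\end{enumerate}

\section{Elliptic equations}
\label{sec3}

Write $f_u=f(\cdot,u)$. The two notions to be compared are those of
\cite[Section 3]{KR}.

\begin{definition}
\label{def3.1} For $\mu\in\RR(E)$, a probabilistic solution of
(\ref{eq1.1}) is a quasi-continuous $u:E\to\BR$ such that
$f_u\cdot m\in\RR(E)$ and (\ref{eq1.2}) holds q.e.
\end{definition}

\begin{definition}
\label{def3.2} For $\mu\in\MM_{0,b}(E)$, a renormalized solution of
(\ref{eq1.1}) is a quasi-continuous $u:E\to\BR$ with the following
properties.
\begin{enumerate}
\item[(a)] $f_u\in L^1(E;m)$, and $T_ku\in D_e(\EE)$ for all $k>0$.
\item[(b)] There are $\nu_k\in\MM_{0,b}(E)$, $k\in\BN$, with
$\|\nu_k\|_{TV}\to0$, such that for all $k\in\BN$ and all bounded
$v\in D_e(\EE)$,
\begin{equation}
\label{eq3.1} \EE(T_ku,v)=\langle f_u\cdot m+\mu+\nu_k,v\rangle.
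\end{equation}
\end{enumerate}
\end{definition}

We begin with the estimate on which the proof rests.

\begin{lemma}
\label{lem3.3} Let $\alpha\ge0$, $\lambda\in\MM_{0,b}(E)$ and
$u\in D(\EE)$. Suppose that
$\EE_\alpha(u,\eta)=\langle\lambda,\eta\rangle$ for all bounded
$\eta\in D(\EE)$. Then for $k>0$ and $v\in\CC$,
\[
|\EE_\alpha(T_ku,v)-\langle\lambda,v\rangle|
\le2\|v\|_\infty\,|\lambda|(\{|u|>k\}).
\]
\end{lemma}
\begin{proof}
We may assume that $\|v\|_\infty=1$. For $j\in\BN$ put
\[
w=u-T_ku,\qquad z=jw-v,\qquad \psi=v+T_1z.
\]
Then $\psi\in D(\EE)$ and $|\psi|\le2$. Since
$\psi=T_1(jw-v)-T_1(-v)$ and $T_1$ is nondecreasing,
\[
\psi\ge0\mbox{ on }\{u>k\},\qquad \psi=0\mbox{ on }\{|u|\le k\},\qquad
\psi\le0\mbox{ on }\{u<-k\}.
\]
Hence $y=T_ku+\psi$ satisfies $T_ky=T_ku$, and (\ref{eq2.3}) reads
$\EE_\alpha(T_ku,\psi)\ge0$. Therefore
\begin{equation}
\label{eq3.2} \EE_\alpha(w,\psi)\le\EE_\alpha(u,\psi)
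=\langle\lambda,\psi\rangle\le2|\lambda|(\{|u|>k\}).
\end{equation}
Let $s=\EE_\alpha(T_1z,T_1z)^{1/2}$. As $jw=z+v$, inequalities
(\ref{eq2.4}) and (\ref{eq2.2}) give
\begin{equation}
\label{eq3.3} j\,\EE_\alpha(w,T_1z)
\ge s^2-Ks\,\EE_\alpha(v,v)^{1/2}\ge-\frac{K^2}{4}\EE_\alpha(v,v).
\end{equation}
Since $v=\psi-T_1z$, it follows from (\ref{eq3.2}) and (\ref{eq3.3})
that
\[
\langle\lambda,v\rangle-\EE_\alpha(T_ku,v)=\EE_\alpha(w,v)
\le2|\lambda|(\{|u|>k\})+\frac{K^2}{4j}\EE_\alpha(v,v).
\]
Now let $j\to\infty$, and apply the result to both $v$ and $-v$.
\end{proof}

The next lemma will show that the measures supplied by the Riesz
theorem are smooth.

\begin{lemma}
\label{lem3.4} Let $w\in D_e(\EE)$, and let $\gamma$ be a finite
signed Borel measure such that $\EE(w,v)=\langle\gamma,v\rangle$ for
$v\in\CC$. Then $\gamma\in\MM_{0,b}(E)$, and the equality holds for
all bounded $v\in D_e(\EE)$.
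\end{lemma}
\begin{proof}
Let $N$ be compact and exceptional, and let $U\supset N$ be open. Take
$\phi$ and $e_n$ from (D3). By (D2) we may assume that $e_n\to0$ q.e.
The functions $v_n=\phi\wedge|e_n|$ belong to $\CC$, tend to zero
q.e., and are bounded in $D_e(\EE)$ by (D1). By Lemma \ref{lem2.1},
$\langle\gamma,v_n\rangle=\EE(w,v_n)\to0$. Since
$\fch_N\le v_n\le\fch_U$, this yields
$|\gamma(N)|\le|\gamma|(U\setminus N)$. Shrinking $U$ to $N$ we get
$\gamma(N)=0$. By inner regularity, $\gamma$ vanishes on all
exceptional Borel sets, and hence so does $|\gamma|$.

Now let $v\in D_e(\EE)$ and $|v|\le l$. Choose $g_n\in\CC$ converging
to $v$ in norm and q.e. Then $T_lg_n\in\CC$, and $T_lg_n\to v$
boundedly $|\gamma|$-a.e.\ and, by Lemma \ref{lem2.1}, weakly in
$D_e(\EE)$. So we can pass to the limit in
$\EE(w,T_lg_n)=\langle\gamma,T_lg_n\rangle$.
\end{proof}

\begin{proposition}
\label{prop3.5} Let $\lambda\in\MM_{0,b}(E)$. Then $R|\lambda|<\infty$
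q.e. If $u=R\lambda$ q.e.\ and $k>0$, then $T_ku$ is a
quasi-continuous element of $D_e(\EE)$, and there is
$\nu_k\in\MM_{0,b}(E)$ such that
\begin{equation}
\label{eq3.4} \EE(T_ku,v)=\langle\lambda+\nu_k,v\rangle
\end{equation}
for all bounded $v\in D_e(\EE)$ and
\begin{equation}
\label{eq3.5} \|\nu_k\|_{TV}\le2|\lambda|(\{|u|\ge k\}).
\end{equation}
In particular, $\|\nu_k\|_{TV}\to0$ as $k\to\infty$.
\end{proposition}
\begin{proof}
Take the sets $F_n$ of (D4) for $|\lambda|$, and put
$\lambda_n=\fch_{F_n}\cdot\lambda$ and $u_n=R_{1/n}\lambda_n$. By (D5)
applied to $\lambda_n^\pm$, we have $u_n\in D(\EE)$ and
$\EE_{1/n}(u_n,\eta)=\langle\lambda_n,\eta\rangle$ for
$\eta\in D(\EE)$. Hence, by (\ref{eq2.4}),
\begin{equation}
\label{eq3.6} \|T_ku_n\|_e^2\le\EE_{1/n}(u_n,T_ku_n)
=\langle\lambda_n,T_ku_n\rangle\le k\|\lambda\|_{TV}.
\end{equation}
By monotone convergence, for q.e.\ $x\in E$,
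\begin{equation}
\label{eq3.7} R_{1/n}\lambda_n^\pm(x)
=E_x\int_0^\zeta e^{-t/n}\fch_{F_n}(X_t)\,dA^{\lambda^\pm}_t
\nearrow R\lambda^\pm(x).
\end{equation}

To prove finiteness it is enough to consider $\lambda\ge0$. In that
case (\ref{eq3.6}), (\ref{eq3.7}) and Lemma \ref{lem2.1} show that
$h_k=k^{-1}(R\lambda\wedge k)$ is a quasi-continuous element of
$D_e(\EE)$ with $\|h_k\|_e^2\le\|\lambda\|_{TV}/k$. By (D2), a
subsequence of $\{h_k\}_{k\in\BN}$ tends to zero q.e. As $h_k=1$ on
$\{R\lambda=\infty\}$, this set is exceptional.

We return to signed $\lambda$. Since $R\lambda^\pm$ are finite q.e.,
(\ref{eq3.7}) gives $u_n\to u$ q.e. By (\ref{eq3.6}) and Lemma
\ref{lem2.1}, $T_ku$ is a quasi-continuous element of $D_e(\EE)$ and
$T_ku_n\to T_ku$ weakly. For $v\in\CC$, Lemma \ref{lem3.3} gives
\[
\Big|\EE(T_ku_n,v)+\frac1n(T_ku_n,v)-\langle\lambda_n,v\rangle\Big|
\le2\|v\|_\infty\,|\lambda|(\{|u_n|>k\}).
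\]
Here $|(T_ku_n,v)|\le k\|v\|_{L^1(E;m)}$, and
$\limsup_n\fch_{\{|u_n|>k\}}\le\fch_{\{|u|\ge k\}}$ holds
$|\lambda|$-a.e. Letting $n\to\infty$ and using Fatou's lemma for the
finite measure $|\lambda|$, we obtain
\[
|\EE(T_ku,v)-\langle\lambda,v\rangle|
\le2\|v\|_\infty\,|\lambda|(\{|u|\ge k\}),\quad v\in\CC.
\]
By (D1) and the Riesz representation theorem, there is a finite signed
Borel measure $\nu_k$ which satisfies (\ref{eq3.5}) and for which
(\ref{eq3.4}) holds when $v\in\CC$. Lemma \ref{lem3.4} with
$\gamma=\lambda+\nu_k$ shows that $\nu_k\in\MM_{0,b}(E)$ and that
(\ref{eq3.4}) holds for all bounded $v\in D_e(\EE)$. Finally, the
right-hand side of (\ref{eq3.5}) tends to zero because $u$ is finite
$|\lambda|$-a.e.
\end{proof}

In particular, $\MM_{0,b}(E)\subset\RR(E)$, so both definitions apply
to $\mu\in\MM_{0,b}(E)$.

\begin{theorem}[{Klimsiak and Rozkosz \cite[Theorem 3.5]{KR}}]
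\label{th3.6} Let $(\EE,D(\EE))$ be a transient regular Dirichlet form
satisfying the strong sector condition, and let $\mu\in\MM_{0,b}(E)$.
\begin{enumerate}
\item[\rm(i)] Every probabilistic solution $u$ of {\rm(\ref{eq1.1})}
with $f_u\in L^1(E;m)$ is a renormalized solution.
\item[\rm(ii)] Every renormalized solution $u$ of {\rm(\ref{eq1.1})}
is a probabilistic solution.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases $u$ is quasi-continuous and $f_u\in L^1(E;m)$. Thus
$f_u\cdot m$ and $\lambda=f_u\cdot m+\mu$ belong to $\MM_{0,b}(E)$. By
Proposition \ref{prop3.5}, $R(|f_u|\cdot m)$ and $R|\mu|$ are finite
q.e. Hence $f_u\cdot m\in\RR(E)$, and the right-hand side of
(\ref{eq1.2}) equals $R\lambda$ q.e.

(i) We have $u=R\lambda$ q.e., so Proposition \ref{prop3.5} gives the
remaining requirements of Definition \ref{def3.2}.

(ii) Put $\bar u=R\lambda$, and let $\bar\nu_k$ be the measures which
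Proposition \ref{prop3.5} provides for $\bar u$. The function
$w_k=T_ku-T_k\bar u$ is a quasi-continuous element of $D_e(\EE)$.
Subtract (\ref{eq3.4}), written for $\bar u$, from (\ref{eq3.1}), and
take $v=T_1w_k$. By Lemma \ref{lem2.2},
\[
\|T_1w_k\|_e^2\le\EE(w_k,T_1w_k)
=\langle\nu_k-\bar\nu_k,T_1w_k\rangle
\le\|\nu_k\|_{TV}+\|\bar\nu_k\|_{TV}\to0.
\]
By (D2), $T_1w_k\to0$ q.e.\ along a subsequence. On the other hand,
$w_k\to u-\bar u$ q.e. Therefore $u=\bar u$ q.e., which is
(\ref{eq1.2}).
\end{proof}

We end with two comments on the measures $\nu_k$. The constant $2$ in
(\ref{eq3.5}), which can also be read off from the estimates in
\cite{KR}, cannot be lowered. Indeed, take
$\EE(u,v)=\int_{-1}^1u'v'\,dx$ on $H^1_0(-1,1)$ and
$\lambda=2\delta_0$. Then $u(x)=1-|x|$, and for $0<k<1$ the measure
$\nu_k=\delta_{k-1}+\delta_{1-k}-2\delta_0$ has norm $4$.

Equality (\ref{eq3.4}) determines $\nu_k$ uniquely, so our measures
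are the same as those of \cite{KR}. The stochastic construction also
describes them in terms of the local times and jumps of $u(X)$ (see
\cite{K:S}). Our argument does not give this description, and Theorem
\ref{th3.6} does not require it.

\end{document}
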